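# Admissible Rules and Unification in Nelson's Logics with Strong Negation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Admissibility of rules is well understood for intuitionistic logic. For Nelson's logics with strong negation, where equivalent formulas cannot be freely replaced, algorithms were known only in restricted cases. In this paper we solve the general problem for N3, N4 and N4$^\bot$. We prove that admissibility is decidable and coNEXP-complete, with or without parameters, and that unification is finitary, with computable complete sets of unifiers. For rules without parameters, we give an explicit basis common to the three logics and show that no finite basis exists. The proofs use a fact also seen with explicit negation in Answer Set Programming: the falsification of a formula can be changed while its satisfaction is kept fixed.

## 1 Introduction

A rule is *admissible* in a logic if the theorems of the logic are closed under its substitution instances. Friedman (1975) asked whether admissibility is decidable for intuitionistic propositional logic (IPC), and Rybakov (1984) proved that it is. Later, Ghilardi (1999) showed that unification in IPC is finitary, Iemhoff (2001) proved that Visser's rules form a basis of the admissible rules, and Jeřábek (2007) showed that admissibility is coNEXP-complete.

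Much less is known once IPC is extended with the *strong negation* $\sim$ of Nelson (1949). The resulting logic, N3, underlies the second negation of Equilibrium Logic and Answer Set Programming (Pearce 1997). Its paraconsistent variants are N4 (Almukdad and Nelson 1984) and N4$^\bot$ (Odintsov 2008). Odintsov and Rybakov (2015) studied the decision problem for admissibility in Nelson's logics, and obtained algorithms for a weakened notion of admissibility and for restricted cases of the standard one. They also solved unification in N4 for formulas without $\sim$ (Odintsov and Rybakov 2014). As far as we know, the unrestricted problems have remained open.

To see the difficulty, recall that validity in these logics is reduced to IPC by pushing $\sim$ down to the atoms and reading each ${\sim}x$ as a new atom $x'$. This reduction does not respect substitutions. For instance, the formula

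$$x\leftrightarrow{\sim}x \tag{1}$$

becomes $x\leftrightarrow x'$. Replacing both atoms by $\bot$ makes this a theorem, and also respects the constraint $\neg(x\wedge x')$. Yet no instance of (1) is a theorem, since none is a classical tautology. A substitution has to provide one formula for $x$, and that formula determines both when $x$ is satisfied and when it is falsified.

Aguado et al. (2019) showed that these two conditions are partly independent. Their *explicit negation* is obtained by keeping the satisfaction of implication and changing its falsification. The new implication is definable from Nelson's, and the difference between the two appears under substitution in the scope of $\sim$.

In this paper we consider arbitrary formulas. We describe all the falsification conditions that can be attached to a given satisfaction condition, by an explicit construction that is a syntactic form of the known twist-structure representations. This allows us to build a substitution by designing its two halves separately on Kripke models. We obtain the following results for each of N3, N4 and N4$^\bot$.

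- Admissibility is coNEXP-complete. The upper bound allows parameters and multiple conclusions, and the lower bound needs neither (Theorem 6).
- Unification is finitary, with or without parameters, and finite complete sets of unifiers are computable (Theorem 4).
- One sequence of rules is a basis of the parameter-free admissible rules, and there is no finite basis (Theorems 7 and 8).

We also reduce parameter-free admissibility in the strong negation extension of any intermediate logic to admissibility in that logic (Theorem 5).

Section 2 recalls the logics, and Section 3 shows how to choose the falsification of a formula. In Section 4 we represent substitutions by finite certificates. Section 5 derives the results on decidability, unification and complexity, and Section 6 presents the basis. We discuss related work in Section 7 and conclude in Section 8.

## 2 Nelson's logics and admissible rules

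Atoms are divided into *variables*, of which there are infinitely many, and *parameters*. Formulas follow the grammar

$$\varphi ::= a\mid\bot\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\varphi\to\varphi\mid{\sim}\varphi$$

where $a$ is an atom. We write $\neg\varphi$ for $\varphi\to\bot$, $\top$ for $\neg\bot$, $\leftrightarrow$ for double implication, and $\varphi\Leftrightarrow\psi$ for $(\varphi\leftrightarrow\psi)\wedge({\sim}\varphi\leftrightarrow{\sim}\psi)$.

The letters $A,B$ denote finite non-empty sets of atoms. A formula is *over* $A$ if its atoms belong to $A$. The set of *literals* $\mathit{Lit}(A)$ consists of $a$ and ${\sim}a$ for $a\in A$. A set of literals is *consistent* if it contains no pair $a,{\sim}a$. It is *$A$-complete* if it contains at least one of $a,{\sim}a$ for each $a\in A$.

**Definition 1 (Model).** A *model over $A$* is a partially ordered set $M$ of worlds with a valuation $V(w)\subseteq\mathit{Lit}(A)$ such that $w\le u$ implies $V(w)\subseteq V(u)$. Satisfaction $\models$ and falsification $\models^-$ are defined as follows.

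| Formula | Satisfied at $w$ iff | Falsified at $w$ iff |
|---|---|---|
| $a$ | $a\in V(w)$ | ${\sim}a\in V(w)$ |
| $\bot$ | never | always |
| $\varphi\wedge\psi$ | $w\models\varphi$ and $w\models\psi$ | $w\models^-\varphi$ or $w\models^-\psi$ |
| $\varphi\vee\psi$ | $w\models\varphi$ or $w\models\psi$ | $w\models^-\varphi$ and $w\models^-\psi$ |
| ${\sim}\varphi$ | $w\models^-\varphi$ | $w\models\varphi$ |
| $\varphi\to\psi$ | $u\models\varphi$ implies $u\models\psi$ for all $u\ge w$ | $w\models\varphi$ and $w\models^-\psi$ |

Both relations are *persistent*: they pass from $w$ to every $u\ge w$. A world of a model over $A$ is *consistent* if its valuation is consistent, and *complete* if its valuation is $A$-complete.

Every model is an N4$^\bot$-model, and a model is an N3-model if all its worlds are consistent. The logic $L\in\{\mathrm{N3},\mathrm{N4}^\bot\}$ is the set of formulas satisfied at all worlds of all $L$-models. The logic N4 is the $\bot$-free fragment of N4$^\bot$. Having $\bot$ in N3 is harmless, since it can be defined there as ${\sim}(a\to a)$. Unless stated otherwise, $L$ is N3 or N4$^\bot$.

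We use the following standard facts (see Odintsov 2008).

- $L$ is a conservative extension of IPC, closed under modus ponens and uniform substitution, and complete for finite $L$-models.
- The three logics have the disjunction property. It is proved by placing a new world with empty valuation below two countermodels.
- A *prime theory* over $A$ is a set of formulas over $A$ that contains the theorems of $L$ over $A$, is closed under modus ponens, omits $\bot$, and contains a disjunct of each of its disjunctions. The prime theories, ordered by inclusion and with $V(u)=u\cap\mathit{Lit}(A)$, form an $L$-model in which $u\models\varphi$ iff $\varphi\in u$.

A *substitution* replaces variables by formulas and leaves parameters fixed. It is a *unifier* of a set of formulas $\Gamma$ if it maps every member of $\Gamma$ to a theorem. In the case of N4, all formulas and substitutions are $\bot$-free.

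**Definition 2 (Admissibility).** A *rule* is a pair $\Gamma/\Delta$ of finite sets of formulas. A substitution *refutes* the rule if it unifies $\Gamma$ and maps no member of $\Delta$ to a theorem. The rule is *admissible* if no substitution refutes it. We write $\Gamma/\delta$ when $\Delta=\{\delta\}$.

A unifier $\sigma$ of $\Gamma$ is an *instance* of a unifier $\theta$ if there is a substitution $\rho$ such that $\sigma x\Leftrightarrow\rho\theta x$ is a theorem for every variable $x$ of $\Gamma$. A set of unifiers is *complete* if every unifier is an instance of one of its members. Unification is *finitary* if every finite $\Gamma$ has a finite complete set of unifiers, and one unifier does not always suffice.

## 3 Choosing the falsification of a formula

We begin with two constraints that link satisfaction and falsification.

**Lemma 1.** *Let $\varphi$ be a formula over $A$ and $w$ a world of a model over $A$.*

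1. *If $w$ is consistent, it does not both satisfy and falsify $\varphi$.*
2. *If $w$ is maximal and complete, it satisfies or falsifies $\varphi$.*

*Proof.* Both parts are inductions in which only implication needs comment. If $w$ satisfies and falsifies $\varphi\to\psi$, then it satisfies and falsifies $\psi$. If a maximal complete $w$ does not satisfy $\varphi\to\psi$, then $w\models\varphi$ and $w\not\models\psi$. By induction $w\models^-\psi$, so $w$ falsifies the implication. □

**Example 1.** The rule

$$(p\to q)\to(z\wedge{\sim}z)\ \ /\ \ (p\to q)\to p$$

is admissible in the three logics. Suppose that $\sigma$ does not map the conclusion to a theorem. Take a model whose least world satisfies $\sigma(p\to q)$ but not $\sigma p$, and add a new least world with empty valuation. This world still satisfies $\sigma(p\to q)$, and by Lemma 1 it does not satisfy $\sigma(z\wedge{\sim}z)$. If ${\sim}z$ were an independent atom $z'$, the rule would be refuted by $z,z'\mapsto\top$ and $p\mapsto\bot$. □

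The constraints of Lemma 1 are the only ones. To prove this, we use the formulas

$$\gamma_A=\bigvee_{a\in A}(a\wedge\neg a),\qquad \iota_A=\bigwedge_{a\in A}(a\to a).$$

The disjuncts of $\gamma_A$ are the formulas that Aguado et al. (2019) use to show that a formula equivalent to $\bot$ cannot always be replaced by $\bot$. Definition 1 directly gives the following.

**Observation 1.** *In a model over $A$, the formula $\gamma_A$ is never satisfied, and is falsified exactly at the complete worlds. The formula $\iota_A$ is always satisfied, and is falsified exactly at the inconsistent worlds.* □

**Theorem 1 (Pairing).** *Let $\alpha,\beta$ be formulas over $A$. Suppose that, in every finite $L$-model over $A$:*

- *(i) no consistent world satisfies $\alpha\wedge\beta$;*
- *(ii) every maximal complete world satisfies $\alpha\vee\beta$.*

*Then one can construct a formula $[\alpha,\beta]$ over $A$ that, in these models, is satisfied exactly where $\alpha$ is satisfied and falsified exactly where $\beta$ is satisfied.*

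*Proof.* Put

$$\mu={\sim}\neg(\alpha\vee\beta)\vee\gamma_A,\qquad \nu=(\alpha\wedge\beta)\to\iota_A,\qquad \pi=\mu\wedge\nu .$$

The formula $\mu$ is satisfied exactly where $\alpha\vee\beta$ is. A world falsifying $\mu$ would be complete and would satisfy $\neg(\alpha\vee\beta)$. The same would hold at a maximal world above it, contradicting (ii). So $\mu$ is never falsified.

The formula $\nu$ is always satisfied. It is falsified exactly at the inconsistent worlds satisfying $\alpha\wedge\beta$, and by (i) these are all the worlds satisfying $\alpha\wedge\beta$. Hence $\pi$ is satisfied where $\alpha\vee\beta$ holds and falsified where $\alpha\wedge\beta$ holds. Now define

$$[\alpha,\beta]=\pi\wedge(\beta\to{\sim}\pi).$$

This formula is satisfied where $(\alpha\vee\beta)\wedge(\beta\to\alpha\wedge\beta)$ holds, that is, where $\alpha$ holds. It is falsified where $(\alpha\wedge\beta)\vee(\beta\wedge(\alpha\vee\beta))$ holds, that is, where $\beta$ holds. □

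**Example 2.** In N3, the formula $[p\to q,\ \neg\neg p\wedge{\sim}q]$ is the implication of Aguado et al. (2019), read over arbitrary consistent models. No formula has this behaviour in N4$^\bot$. Indeed, in the chain with valuations $\{{\sim}q\}\subset\{p,q,{\sim}q\}$, the lower world is consistent and satisfies both components. □

## 4 Certificates and substitutions

Fix a finite set $\Phi$ of formulas over $A$, and let $P$ be the (possibly empty) set of parameters in $A$. Let $\Sigma$ consist of $\psi$ and ${\sim}\psi$ for every $\psi$ that is a subformula of a member of $\Phi$, an atom of $A$, or $\bot$. For a world $w$ of a model over $A$, define

$$\mathit{tp}(w)=\{\psi\in\Sigma\mid w\models\psi\},\qquad \mathit{tp}^>(w)=\bigcap_{u>w}\mathit{tp}(u).$$

We call $\mathit{tp}(w)$ the *type* of $w$. The empty intersection is $\Sigma$, which is never a type because it contains $\bot$. For $t\subseteq\Sigma$, we write $\mathit{lit}(t)=t\cap\mathit{Lit}(A)$.

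The type of a world can be computed from its valuation and from what holds above it. Given $v\subseteq\mathit{Lit}(A)$ and $s\subseteq\Sigma$, evaluate the formulas of $\Sigma$ as at a single world with valuation $v$, but with one change in the recursive clauses: $\varphi\to\psi$ is satisfied iff it belongs to $s$ and either $\varphi$ is not satisfied or $\psi$ is. Let $\mathit{ext}(v,s)$ be the set of formulas of $\Sigma$ that come out satisfied. Note that $\mathit{lit}(\mathit{ext}(v,s))=v$.

**Lemma 2.** *If $\mathit{tp}(w)\subseteq s\subseteq\mathit{tp}^>(w)$, then $\mathit{tp}(w)=\mathit{ext}(V(w),s)$.*

*Proof.* We show by induction that the two evaluations agree, for both satisfaction and falsification. Only the clause for satisfying $\varphi\to\psi$ differs. If $w\models\varphi\to\psi$, then this formula is in $s$, and $w\not\models\varphi$ or $w\models\psi$. Conversely, if the formula is in $s$, then it holds at every $u>w$. So the condition "$w\not\models\varphi$ or $w\models\psi$" makes it hold at $w$. □

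**Lemma 3.** *Let $W$ be the set of types of all worlds in some class of $L$-models over $A$. Then $W$, ordered by inclusion and with valuation $\mathit{lit}$, is an $L$-model in which each $t\in W$ has type $t$.*

*Proof.* We show by induction that $\mathit{tp}(w)$ satisfies (falsifies) a formula of $\Sigma$ in $W$ iff $w$ does. Again, only satisfaction of $\varphi\to\psi$ needs comment. If $w\models\varphi\to\psi$ and $\mathit{tp}(w)\subseteq\mathit{tp}(u)$, then $u\models\varphi\to\psi$, so $u\models\varphi$ implies $u\models\psi$. If $w\not\models\varphi\to\psi$, then some $u\ge w$ satisfies $\varphi$ but not $\psi$, and $\mathit{tp}(w)\subseteq\mathit{tp}(u)$. The induction hypothesis completes both directions. □

**Definition 3 (Certificate).** Let $W$ be a family of subsets of $\Sigma$. A *request* is a pair $(s,e)$ such that $s$ is the intersection of a possibly empty subfamily of $W$ and $e\subseteq s\cap\mathit{Lit}(P)$. When $L=\mathrm{N3}$, we also require $e$ to be consistent. A *witness* for $(s,e)$ is some $t\in W$ such that:

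- (a) $t\subseteq s$, $\ t=\mathit{ext}(\mathit{lit}(t),s)$ and $t\cap\mathit{Lit}(P)=e$;
- (b) if $e$ is consistent, then $\mathit{lit}(t)$ is consistent;
- (c) if $s=\Sigma$ and $e$ is $P$-complete, then $\mathit{lit}(t)$ is $A$-complete.

We say that $W$ is a *certificate* if it satisfies the conclusion of Lemma 3 and every request has a witness.

Condition (a) says that a new world can be placed below any collection of types, with prescribed values for the parameters. Conditions (b) and (c) correspond to the two parts of Lemma 1.

Let $\sigma$ be a substitution, and let $B$ contain the atoms of $\sigma a$ for all $a\in A$. In particular, $P\subseteq B$. For an $L$-model $M$ over $B$, let $\sigma M$ be the model over $A$ with the same order in which $w$ has valuation $\{l\in\mathit{Lit}(A)\mid M,w\models\sigma l\}$. By Lemma 1, this is an $L$-model. A simultaneous induction for satisfaction and falsification gives

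$$\sigma M,w\models\varphi\quad\text{iff}\quad M,w\models\sigma\varphi \tag{2}$$

for all $\varphi$ over $A$. Let $W_\sigma$ be the set of types occurring in the models $\sigma M$, where $M$ ranges over the finite $L$-models over $B$.

**Proposition 1.** *$W_\sigma$ is a certificate. For $\varphi\in\Sigma$, we have $\sigma\varphi\in L$ iff $\varphi\in\bigcap W_\sigma$.*

*Proof.* The second claim follows from (2). By Lemma 3, it remains to find a witness for each request $(t_1\cap\dots\cap t_k,\ e)$ with $t_i\in W_\sigma$.

If $k\ge1$, choose finite $L$-models $M_i$ with least worlds $w_i$ such that $w_i$ has type $t_i$ in $\sigma M_i$. Since $\sigma$ fixes parameters, $e\subseteq V(w_i)$. Form $M$ by placing a new world $w$ with valuation $e$ below the disjoint union of the $M_i$. If $k=0$, let $M$ have a single world $w$ with valuation $e\cup(B\setminus P)$.

In both cases $M$ is an $L$-model, and $\mathit{tp}^>(w)=t_1\cap\dots\cap t_k$ in $\sigma M$. The type of $w$ in $\sigma M$ satisfies (a) by persistence and Lemma 2. It satisfies (b) and (c) by Lemma 1, applied in $M$ to the formulas $\sigma a$. □

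For the converse, we will label the worlds of an arbitrary model with members of a certificate, working from the top down. The next lemma ensures that such labels can be described by formulas.

**Lemma 4 (Definability).** *Let $\Omega$ be a finite set. For each $v\subseteq\mathit{Lit}(A)$, let $f_v$ be a map on the subsets of $\Omega$ such that $f_v(r)\subseteq r$ and $f_v(f_v(r))=f_v(r)$ for all $r$. Label the worlds of each finite model over $A$ by*

$$\ell(w)=f_{V(w)}(m(w)),\qquad m(w)=\bigcap_{u>w}\ell(u),$$

*where the empty intersection is $\Omega$. Then, for each $s\subseteq\Omega$, one can construct a formula $\chi_s$ over $A$ such that, in all these models, $w\models\chi_s$ iff $s\subseteq\ell(w)$.*

*Proof.* Note that $w\le u$ implies $\ell(w)\subseteq\ell(u)$.

Call a property of worlds *expressible* if it is a Boolean combination of properties of the form $w\models\varphi$, with $\varphi$ over $A$. Every condition on $V(w)$ is expressible. If $E$ is expressible, then "every $u\ge w$ has $E$" is defined by a single formula. To obtain it, write $E$ in conjunctive normal form and turn each clause into an implication $\bigwedge\varphi_i\to\bigvee\psi_j$. In particular, expressible properties are closed under quantification over the worlds $u\ge w$.

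We proceed by downward induction on $s$, assuming that $\chi_r$ is available for all $r\supsetneq s$. For such $r$, put

$$m_r(w)=\bigcap\{\ell(u)\mid u\ge w,\ r\subseteq\ell(u)\}.$$

The property $m_r(w)=r$ is expressible, as it says that for each $o\in\Omega\setminus r$ some $u\ge w$ satisfies $\chi_r$ but not $\chi_{r\cup\{o\}}$. Call $w$ *bad* if one of the following holds:

- (B1) $\ell(w)$ is not a proper superset of $s$, and $f_{V(w)}(s)\ne s$;
- (B2) for some $r\supsetneq s$, we have $r\not\subseteq\ell(w)$, and every $u\ge w$ with $r\not\subseteq\ell(u)$ satisfies $m_r(u)=r$ and $s\not\subseteq f_{V(u)}(r)$.

Being bad is expressible. So it suffices to prove that $s\subseteq\ell(w)$ iff no $u\ge w$ is bad.

We first show that a bad world $w$ has $s\not\subseteq\ell(w)$. Under (B1), the inclusion $s\subseteq\ell(w)$ would force $\ell(w)=s$. This is impossible, because $\ell(w)$ is a fixed point of $f_{V(w)}$. Under (B2), take $u\ge w$ maximal with $r\not\subseteq\ell(u)$. Then $m(u)=m_r(u)=r$, so $s\not\subseteq f_{V(u)}(r)=\ell(u)$, and hence $s\not\subseteq\ell(w)$. Since $\ell$ is monotone, this proves the direction from left to right.

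Conversely, suppose that $s\not\subseteq\ell(w)$. Take $u\ge w$ maximal with $s\not\subseteq\ell(u)$, and let $r=m(u)$, so that $r\supseteq s$. If $r=s$, then $u$ satisfies (B1). Otherwise, $u$ is the only world $\ge u$ whose label does not include $r$. Then $m_r(u)=r$ and $u$ satisfies (B2). □

**Theorem 2 (Realisation).** *From a certificate $W$, one can construct a substitution $\theta_W$ that maps the variables of $A$ to formulas over $A$ and satisfies, for every finite $L$-model $M$ over $A$:*

- *(i) all types in $\theta_WM$ belong to $W$;*
- *(ii) if all types in $M$ belong to $W$, then $\theta_WM=M$.*

*Consequently, for $\varphi\in\Sigma$, we have $\theta_W\varphi\in L$ iff $\varphi\in\bigcap W$.*

*Proof.* Choose a witness $g(s,e)$ for each request, taking $g(s,e)=s$ whenever $s$ is itself a witness. If $t=g(s,e)$, then $(t,e)$ is a request and $t$ is a witness for it. Indeed, (a) follows from Lemma 2 applied in the model $W$, (b) is unchanged, and (c) is vacuous. Therefore

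$$g(g(s,e),e)=g(s,e). \tag{3}$$

Let $\Omega=\Sigma\cup\{\star\}$, where the new symbol $\star$ will record that no valuation has been changed so far. Given $v\subseteq\mathit{Lit}(A)$ and $r\subseteq\Omega$, write $e=v\cap\mathit{Lit}(P)$ and $s=r\setminus\{\star\}$. Define $f_v(r)$ by the first case that applies.

1. If $\star\in r$ and $\mathit{ext}(v,s)$ is a member of $W$ included in $s$, then $f_v(r)=\mathit{ext}(v,s)\cup\{\star\}$.
2. If $(s,e)$ is a request, then $f_v(r)=g(s,e)$.
3. Otherwise, $f_v(r)=r$.

Clearly $f_v(r)\subseteq r$. The map $f_v$ is also idempotent. In case 1, the set $t=\mathit{ext}(v,s)$ satisfies $\mathit{ext}(v,t)=t$ by Lemma 2 in $W$. In case 2 we use (3), and case 3 is trivial. So Lemma 4 provides labels $\ell(w)$ and formulas $\chi_s$.

Let $M$ be a finite $L$-model over $A$. Put $t(w)=\ell(w)\setminus\{\star\}$ and $s(w)=m(w)\setminus\{\star\}$, so that $s(w)=\bigcap_{u>w}t(u)$. We claim that, for every world $w$:

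- $t(w)\in W$ and $t(w)=\mathit{ext}(\mathit{lit}(t(w)),s(w))$;
- $t(w)\cap\mathit{Lit}(P)=V(w)\cap\mathit{Lit}(P)$;
- if $w$ is consistent, then $\mathit{lit}(t(w))$ is consistent;
- if $w$ is maximal and complete, then $\mathit{lit}(t(w))$ is $A$-complete.

Assume the claim for all $u>w$, and let $e=V(w)\cap\mathit{Lit}(P)$. Then $e\subseteq t(u)$ for all $u>w$, so $(s(w),e)$ is a request and case 3 does not occur at $w$. In case 1, the claim holds because $\mathit{lit}(t(w))=V(w)$. In case 2, it follows from (a)–(c).

By the last two items, the formulas $\chi_{\{x\}}$ and $\chi_{\{{\sim}x\}}$ satisfy the hypotheses of Theorem 1 for each variable $x\in A$. We define

$$\theta_Wx=[\chi_{\{x\}},\ \chi_{\{{\sim}x\}}].$$

Together with the second item, this shows that the valuation of $w$ in $\theta_WM$ is $\mathit{lit}(t(w))$. By the first item, Lemma 2 and downward induction, the type of $w$ in $\theta_WM$ is $t(w)$. This proves (i).

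Suppose now that all types in $M$ belong to $W$. By Lemma 2 and downward induction, case 1 applies at every world, and $\ell(w)=\mathit{tp}(w)\cup\{\star\}$. This proves (ii).

Finally, if $\varphi\in\bigcap W$, then $\theta_W\varphi\in L$ by (i) and (2). The converse follows from (ii) and (2), taking $M=W$. □

## 5 Admissibility and unification

Proposition 1 and Theorem 2 immediately give a finite criterion.

**Theorem 3.** *A rule $\Gamma/\Delta$ is not admissible in $L$ iff there is a certificate $W$, for $\Phi=\Gamma\cup\Delta$, such that $\Gamma\subseteq\bigcap W$ and $\Delta\cap\bigcap W=\emptyset$.* □

For instance, formula (1) does not belong to all members of any certificate, because a witness for $(\Sigma,\emptyset)$ contains exactly one of $x$ and ${\sim}x$.

To cover N4, we need to remove $\bot$ from substitutions. Call a world of a model $M$ over $B$ *full* if its valuation is $\mathit{Lit}(B)$, and let $M^B$ be the possibly empty model obtained by deleting the full worlds. Let $\zeta$ be the conjunction of $\mathit{Lit}(B)$. For $\varphi$ over $B$, let $\varphi^B$ be the result of replacing $\bot$ by ${\sim}(\zeta\to\zeta)$.

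**Lemma 5.** *Let $M$ be a model over $B$ and $\varphi$ a formula over $B$.*

- *(i) A full world satisfies and falsifies every $\bot$-free formula over $B$.*
- *(ii) Any other world satisfies (falsifies) $\varphi^B$ in $M$ iff it satisfies (falsifies) $\varphi$ in $M^B$.*
- *(iii) If $\varphi\in\mathrm{N4}^\bot$, then $\varphi^B\in\mathrm{N4}$. The converse holds if some atom of $B$ does not occur in $\varphi$.*

*Proof.* Parts (i) and (ii) are inductions. For $\bot$ in (ii), observe that ${\sim}(\zeta\to\zeta)$ is always falsified and is satisfied only at full worlds. For implication, the deleted worlds satisfy the consequent by (i). The first half of (iii) follows from (i) and (ii). For the second, take a countermodel for $\varphi$ whose valuations omit the unused atom. It has no full worlds, so it is a countermodel for $\varphi^B$. □

**Corollary 1.** *A $\bot$-free rule is admissible in N4 iff it is admissible in N4$^\bot$.*

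*Proof.* A substitution refuting the rule in N4 also refutes it in N4$^\bot$. Conversely, let $\sigma$ refute it in N4$^\bot$, and let $B$ contain the atoms of the substituted rule and one further variable. By Lemma 5(iii), the substitution $x\mapsto(\sigma x)^B$ refutes it in N4. □

**Theorem 4.** *Unification in N3, N4 and N4$^\bot$ is finitary, with or without parameters. A finite complete set of unifiers of any finite set $\Gamma$ can be computed.*

*Proof.* Take $\Phi=\Gamma$. For N3 and N4$^\bot$, consider the substitutions $\theta_W$ where $W$ is a certificate with $\Gamma\subseteq\bigcap W$. They are finitely many, computable, and unifiers by Theorem 2.

Let $\sigma$ be any unifier, and put $W=W_\sigma$. Then $\theta_W$ is one of these substitutions, by Proposition 1. Theorem 2(ii) gives $\theta_W(\sigma M)=\sigma M$ for every finite $L$-model $M$. By (2), this means that $\sigma\theta_Wl$ and $\sigma l$ are satisfied at the same worlds, for all $l\in\mathit{Lit}(A)$. Hence $\sigma x\Leftrightarrow\sigma\theta_Wx$ is a theorem for each variable $x\in A$, and $\sigma$ is an instance of $\theta_W$.

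For N4, take the same certificates as for N4$^\bot$ and put $\theta'_Wx=(\theta_Wx)^A$. These are unifiers by Lemma 5(iii). Given an N4-unifier $\sigma$, let $W=W_\sigma$ and $N=\sigma M$. As before, it suffices to show that $\theta'_WN=N$. At full worlds, this follows from Lemma 5(i). The other worlds have the same types in $N^A$ as in $N$, by Lemma 5(ii), since the only members of $\Sigma$ containing $\bot$ are $\bot$ and ${\sim}\bot$. So $\theta_WN^A=N^A$, and Lemma 5(ii) gives the required equality at these worlds.

Lastly, consider $x\vee{\sim}x$. By the disjunction property, each of its unifiers unifies $x$ or unifies ${\sim}x$, and its instances do the same. Thus no unifier has both $x\mapsto(y\to y)$ and $x\mapsto{\sim}(y\to y)$ as instances. □

Before turning to complexity, we show that pairing also applies to extensions of N3. In this part there are no parameters. For an intermediate logic $I$, let $I^\sim$ be the least set containing $\mathrm{N3}\cup I$ and closed under modus ponens and substitution. Thus $\mathrm{IPC}^\sim=\mathrm{N3}$.

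Let $\varphi^*$ be the usual translation into the language of IPC. It fixes atoms and $\bot$, commutes with $\wedge,\vee,\to$, and satisfies

$$({\sim}a)^*=a',\qquad({\sim}\bot)^*=\top,\qquad({\sim}{\sim}\varphi)^*=\varphi^*,\qquad({\sim}(\varphi\to\psi))^*=\varphi^*\wedge({\sim}\psi)^*,$$

together with the two De Morgan clauses. Here $a'$ is a new variable. Put $\mathit{cons}_A=\bigwedge_{a\in A}\neg(a\wedge{\sim}a)$ and $\mathit{comp}_A=\bigwedge_{a\in A}(a\vee{\sim}a)$. For $\varphi$ over $A$, we have the well-known equivalence (cf. Kracht 1998)

$$\varphi\in I^\sim\quad\text{iff}\quad \mathit{cons}_A^*\to\varphi^*\in I. \tag{4}$$

For IPC, this restates Definition 1. In general, the direction from right to left follows by substituting ${\sim}a$ for $a'$. For the other direction, $\bigwedge\psi_i\to\varphi\in\mathrm{N3}$ for finitely many instances $\psi_i$, over $A$, of members of $I$. We apply the case of IPC to this implication and note that each $\psi_i^*$ is in $I$.

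**Theorem 5 (Transfer).** *Let $I$ be an intermediate logic. A parameter-free rule $\Gamma/\Delta$ over $A$ is admissible in $I^\sim$ iff the rule*

$$\Gamma^*\cup\{\mathit{cons}_A^*\}\ \ /\ \ \Delta^*\cup\{\neg\mathit{comp}_A^*\} \tag{5}$$

*is admissible in $I$.*

*Proof.* In each direction we obtain substitutions $\sigma$ and $\tau$ such that, for all $\varphi$ over $A$,

$$\sigma\varphi\in I^\sim\quad\text{iff}\quad\tau\varphi^*\in I. \tag{6}$$

Suppose that $\sigma$, with values over $B$, refutes $\Gamma/\Delta$. Put $\sigma^*a=(\sigma a)^*$ and $\sigma^*a'=({\sim}\sigma a)^*$, so that $\sigma^*\varphi^*=(\sigma\varphi)^*$. Let $\kappa$ replace $b'$ by $b'\wedge\neg b$ for each $b\in B$. In IPC, $\kappa$ unifies $\mathit{cons}^*_B$ and is equivalent to the identity under the assumption $\mathit{cons}^*_B$. So $\mathit{cons}^*_B\to\psi\in I$ iff $\kappa\psi\in I$. By (4), the substitution $\tau=\kappa\sigma^*$ satisfies (6).

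By Lemma 1, $\sigma\mathit{cons}_A\in\mathrm{N3}$. The single world with valuation $B$ satisfies all members of $I^\sim$ over $B$, by (4), and it satisfies $\sigma\mathit{comp}_A$, by Lemma 1. Hence $\sigma\neg\mathit{comp}_A\notin I^\sim$, and $\tau$ refutes (5).

Conversely, let $\tau$ refute (5). After renaming, its values are over a set $B$ of unprimed variables. Recall Glivenko's theorem: a negated formula is in IPC iff it is a classical tautology. It shows that $\tau\mathit{cons}^*_A\in\mathrm{IPC}$ and that $\tau\mathit{comp}_A^*$ has a classical model $v\subseteq B$. Take a new variable $y$, let $\eta=\neg(y\vee{\sim}y)$, and put

$$\lambda b=\eta\to b\quad(b\in v),\qquad \lambda b=\eta\wedge b\quad(b\in B\setminus v).$$

At a maximal complete world of a model over $B\cup\{y\}$, the formula $\lambda b$ is satisfied iff $b\in v$. So such a world satisfies $\lambda\tau a\vee\lambda\tau a'$ for each $a\in A$. Moreover, no world satisfies $\lambda\tau a\wedge\lambda\tau a'$. By Theorem 1, we may define $\sigma a=[\lambda\tau a,\lambda\tau a']$. Induction on the definition of $^*$ gives $\sigma\varphi\leftrightarrow\lambda\tau\varphi^*\in\mathrm{N3}$.

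It follows that $\tau\varphi^*\in I$ implies $\sigma\varphi\in I^\sim$. If $\sigma\varphi\in I^\sim$, apply (4) to $\lambda\tau\varphi^*$, and substitute $\bot$ for $y$ and for all primed variables. The antecedent becomes a theorem and each $(\lambda b)^*$ becomes equivalent to $b$, so $\tau\varphi^*\in I$. Thus (6) holds, and $\sigma$ refutes $\Gamma/\Delta$. □

We can now prove the main result. The lower bound uses the theorem of Jeřábek (2007) that admissibility of parameter-free single-conclusion rules in IPC is coNEXP-complete.

**Theorem 6.** *In each of N3, N4 and N4$^\bot$, admissibility of rules with parameters and multiple conclusions is coNEXP-complete. It is already coNEXP-hard for parameter-free rules with one conclusion.*

*Proof.* For the upper bound, we use Theorem 3 and Corollary 1. The set $\Sigma$ has linearly many elements, so we can guess $W$ in exponential time. Evaluating $\Sigma$ in the model $W$ also takes exponential time. There are at most $4^{|\Sigma|}$ requests, and they are easy to recognise: $s$ is the intersection of a subfamily of $W$ iff it equals the intersection of all members of $W$ that include it. For each request we search $W$ for a witness. So non-admissibility is in NEXP.

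For the lower bound, let $R=\Gamma/\delta$ be a parameter-free rule over $A$ in the language of IPC. Take a new variable $c$, and let $\varphi^c$ be the result of replacing $\bot$ by $c$ in $\varphi$. Let $R^c$ be the $\bot$-free rule

$$\Gamma^c\cup\{c\to a\mid a\in A\}\ \ /\ \ \delta^c .$$

By Corollary 1, it suffices to prove that the following are equivalent:

- (i) $R$ is not admissible in IPC;
- (ii) $R^c$ is not admissible in N4$^\bot$;
- (iii) $R$ is not admissible in N3.

For (i)⇒(ii), extend a refuting substitution by $c\mapsto\bot$. For (iii)⇒(i), use Theorem 5: since $^*$ fixes the formulas of $R$, a substitution refuting (5) also refutes $R$.

For (ii)⇒(iii), let $\sigma$ refute $R^c$. Given a finite model $M$, let $M^-$ consist of its worlds that do not satisfy $\sigma c$. For $a\in A$, put $a$ in the valuation of such a world if it satisfies $\sigma a$ in $M$, and put ${\sim}a$ there if it satisfies $\sigma a\to\sigma c$ in $M$. Then $M^-$ is an N3-model over $A$.

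Let $\varphi$ be a formula of IPC over $A$. As $\sigma$ unifies each $c\to a$, an induction shows that every world satisfying $\sigma c$ satisfies $\sigma\varphi^c$. A second induction then gives

$$M^-,w\models\varphi\quad\text{iff}\quad M,w\models\sigma\varphi^c\qquad(w\in M^-).$$

Let $W$ be the set of types in all the models $M^-$. Then $\Gamma\subseteq\bigcap W$. A world where $\sigma\delta^c$ fails belongs to some $M^-$, so $\delta\notin\bigcap W$.

By Lemma 3 and Theorem 3, it remains to find witnesses. A maximal world of a non-empty $M^-$ is complete, because all its strict successors in $M$ satisfy $\sigma c$. By Lemma 2, its type is a witness for $(\Sigma,\emptyset)$. For a request $(t_1\cap\dots\cap t_k,\emptyset)$ with $k\ge1$, take finite models $M_i$ whose least worlds have type $t_i$ in $M_i^-$. Place a world with empty valuation below their disjoint union, obtaining $M$. By persistence the new world belongs to $M^-$, and by Lemma 2 its type there is a witness. □

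## 6 A basis of admissible rules

In this section, rules have one conclusion and no parameters, and $L$ may also be N4. A rule $\Gamma/\delta$ is *derivable* from a set of rules if $\delta$ can be obtained from $\Gamma$ and theorems of $L$ by modus ponens and substitution instances of those rules. A *basis* is a set of admissible rules from which every admissible rule is derivable.

For $n\ge0$, let $D_n=p_1\vee\dots\vee p_n\vee(z\wedge{\sim}z)$, and consider the rules

$$R_0:\quad\frac{\big(((x\vee{\sim}x)\wedge(D_0\to q))\to D_0\big)\vee y}{y}$$

$$R_n:\quad\frac{\big((D_n\to q)\to D_n\big)\vee y}{(q\to p_1)\vee\dots\vee(q\to p_n)\vee y}\qquad(n\ge1).$$

Without the disjunct $z\wedge{\sim}z$, the rules $R_n$ for $n\ge1$ are a form of Visser's rules. That disjunct accounts for condition (b) of Definition 3, and $R_0$ accounts for condition (c).

**Theorem 7.** *The rules $R_n$, for $n\ge0$, form a basis in each of N3, N4 and N4$^\bot$.*

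*Proof.* We first check that the rules are admissible. Suppose that $\sigma$ does not map the conclusion of $R_n$ to a theorem. Then $\sigma y\notin L$. By the disjunction property, it suffices to find a countermodel for the first disjunct of the substituted premise.

For $n=0$, take a single consistent complete world. By Lemma 1, it satisfies $\sigma(x\vee{\sim}x)$ but not $\sigma D_0$, so it is a countermodel. For $n\ge1$, take for each $i$ a model whose least world satisfies $\sigma q$ but not $\sigma p_i$. Place a world with empty valuation below their disjoint union. By persistence and Lemma 1, this world does not satisfy $\sigma D_n$. All other worlds satisfy $\sigma q$, so the new world satisfies $\sigma(D_n\to q)$, as required.

For completeness, let $L$ be N3 or N4$^\bot$, and write $\vdash$ for derivability from the rules $R_n$. Suppose that $\Gamma\not\vdash\delta$, with all formulas over $A$. Let $T\supseteq\Gamma$ be a maximal set of formulas over $A$ such that $T\not\vdash\delta$. Then $T$ contains every formula over $A$ derivable from it.

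Because of the variable $y$, induction on derivations shows that $T,\varphi\vdash\psi$ implies $T,\varphi\vee\xi\vdash\psi\vee\xi$. Hence $T,\varphi\vdash\delta$ and $T,\psi\vdash\delta$ together imply $T,\varphi\vee\psi\vdash\delta$, and so $T$ is a prime theory.

Consider the model formed by the prime theories that include $T$, and let $W$ be its set of types for $\Phi=\Gamma\cup\{\delta\}$. Then $\Gamma\subseteq\bigcap W$ and $\delta\notin\bigcap W$. By Lemma 3 and Theorem 3, the rule $\Gamma/\delta$ is not admissible provided that each request $(s,\emptyset)$ has a witness.

Write $\Sigma\setminus s=\{\psi_1,\dots,\psi_n\}$, so that $n=0$ iff $s=\Sigma$. Instantiate $R_n$ by

$$p_i\mapsto\psi_i,\qquad q\mapsto\textstyle\bigwedge s,\qquad z\mapsto\iota_A,\qquad x\mapsto\gamma_A,\qquad y\mapsto\delta,$$

and let $D$ be the resulting instance of $D_n$. By Observation 1, a world fails to satisfy $D$ iff it is consistent and its type is included in $s$. Also, a world satisfies $\gamma_A\vee{\sim}\gamma_A$ iff it is complete.

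For each $i$, some type in $W$ includes $s$ and omits $\psi_i$, so $\bigwedge s\to\psi_i\notin T$. Since $T$ is prime, the conclusion of this instance is not in $T$, and therefore neither is the first disjunct of its premise. So some prime theory $u\supseteq T$ satisfies $D\to\bigwedge s$, does not satisfy $D$, and is complete if $n=0$.

By Zorn's lemma and persistence, we may take $u$ maximal among the prime theories omitting $D$. Every strict successor of $u$ then satisfies $D$, and hence $\bigwedge s$. Thus $\mathit{tp}(u)\subseteq s\subseteq\mathit{tp}^>(u)$, and by Lemma 2, $\mathit{tp}(u)$ is a witness.

Finally, a rule admissible in N4 has a derivation over N4$^\bot$, by Corollary 1. Apply $\varphi\mapsto\varphi^B$ to this derivation, where $B$ contains all its atoms. Theorems become theorems of N4 by Lemma 5(iii). Applications of modus ponens and of the $\bot$-free rules $R_n$ are preserved. □

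**Theorem 8.** *None of N3, N4 and N4$^\bot$ has a finite basis.*

*Proof.* If there were a finite basis, then by Theorem 7 the rules $R_0,\dots,R_k$ would form a basis for some $k\ge2$. Let $L_k$ be the set of formulas, in the language of $L$, satisfied throughout all $L$-models on finite trees in which each world has at most $k$ immediate successors. (For N4 we use N4$^\bot$-models.)

The set $L_k$ contains $L$, is closed under modus ponens and has the disjunction property. The first part of the previous proof shows that it is closed under all instances of $R_0,\dots,R_k$. It is therefore enough to give an instance of $R_{k+1}$ under which it is not closed.

Take new variables $a_1,\dots,a_{k+1},b$. Put $\varepsilon_i=a_i\wedge\bigwedge_{j\ne i}(a_j\to b)$, and substitute

$$p_i\mapsto(\varepsilon_i\to b),\qquad q\mapsto\textstyle\bigvee_i\varepsilon_i .$$

The instance of $q\to p_i$ fails at the single world with valuation $\{a_i\}$, and $y\notin L_k$. So the conclusion is not in $L_k$.

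Suppose that the premise fails in a finite tree, and let $D$ be the instance of $D_{k+1}$. Then some world $u$ satisfies $D\to\bigvee_i\varepsilon_i$ and is maximal among the worlds not satisfying $D$. All its strict successors satisfy $\bigvee_i\varepsilon_i$. For each $i$, some $u_i\ge u$ satisfies $\varepsilon_i$ but not $b$.

No world $\le u_i$ satisfies $\varepsilon_j$ for $j\ne i$, since otherwise $u_i$ would satisfy both $a_i$ and $a_i\to b$. In particular, $u$ satisfies no $\varepsilon_j$, so $u_i>u$. The immediate successor of $u$ on the path to $u_i$ must then satisfy $\varepsilon_i$ and no other $\varepsilon_j$. Hence $u$ has at least $k+1$ immediate successors. This shows that the premise belongs to $L_k$. □

## 7 Related work

The closest results are those of Odintsov and Rybakov (2014, 2015), who identified the failure of replacement as the main obstacle. Their unification algorithm for N4 allows parameters, but requires the input to be free of $\sim$. For such inputs, whether a substitution is a unifier depends only on the satisfaction of the substituted formulas. Theorem 4 removes this restriction. Theorem 6 decides standard admissibility for all rules and determines its complexity.

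Aguado et al. (2019) also change falsification inside the language while preserving satisfaction, and study its effect under substitution. They do this for implication over the logic of Here-and-There, and do not consider admissibility or unification.

The existence statement in Theorem 1 should not be regarded as new. It is the case for free algebras of the representation of Nelson algebras and N4-lattices by pairs, due to Vakarelov (1977), Fidel (1978), Sendlewski (1990) and Odintsov (2004, 2008). Conditions (i) and (ii) correspond to the ideal and the filter in Odintsov's representation. What we add is that both conditions can be imposed locally on finite certificates, and maintained while a unifier is constructed.

Condition (a) of Definition 3 is a version of the extension property used by Rybakov (1997) and Ghilardi (1999), and with parameters by Jeřábek (2015). The substitutions $\theta_W$ play the role of Ghilardi's projective unifiers. The proof of Theorem 7 adapts the method of Iemhoff (2001), with Visser's rules in a form like that of Jeřábek (2008). Theorem 8 is the analogue of Rybakov's result for IPC (see Rybakov 1997), and uses the trees of bounded branching studied by Gabbay and de Jongh (1974).

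Implication is essential for Theorem 4. Without it we obtain De Morgan and Kleene algebras, where some unification problems have no minimal complete set of unifiers at all (Bova and Cabrer 2014).

## 8 Conclusions

We have shown that admissibility in N3, N4 and N4$^\bot$ is coNEXP-complete and that unification is finitary, also in the presence of parameters. We have given an explicit basis for the parameter-free admissible rules and proved that no finite basis exists. These results rest on constructing the satisfaction and falsification of a substitution separately, subject to one condition on consistent worlds and one on maximal complete worlds.

Two questions are left for future work. The first is to give explicit bases for rules with parameters. The second concerns the extensions of N3 that are not of the form $I^\sim$, and the extensions of N4$^\bot$, which Theorem 5 does not cover.
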